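\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title[First order discrete gravity at arbitrary deficit angles]{Local uniqueness of the Levi-Civita connection in first order discrete gravity at arbitrary deficit angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connection equations of the first order simplicial gravity of Caselle, D'Adda, Magnea and Gionti, without expanding in the curvature. On every closed triangulation of dimension $n\geq3$ the Levi-Civita connection of Regge Calculus solves them exactly. We prove that, for all edge lengths outside a closed set of measure zero, it is a non-degenerate critical point of the action, and so locally the only solution, however large the deficit angles are. Both restrictions are necessary. In every dimension there is a metric for which it lies on a circle of solutions, and at a flat metric on the three-torus solutions with torsion bifurcate from it. Globally the solution is never unique.
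\end{abstract}

\maketitle

\section{Introduction}

Several approaches to Quantum Gravity treat the $n$-bein and the connection as independent fields. In the continuum this leaves the vacuum theory unchanged, because for an invertible $n$-bein the equation of the connection has a single solution, the one without torsion. On a lattice the connection takes values in a group and its equation becomes a coupled non-linear system. One must then ask whether this system still selects the connection of Regge Calculus \cite{regge}.

M. Caselle, A. D'Adda and L. Magnea \cite{cdm} wrote Regge Calculus as a gauge theory on the dual complex, with an action linear in the holonomies. G. Gionti \cite{gionti} developed its first order version, in which the connection is constrained to match the normals of adjacent simplices. He showed that the Levi-Civita connection is a solution to leading order in the deficit angles, argued that in this approximation it is locally unique, and left the global question open.

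Results at finite curvature exist for other actions. The Levi-Civita connection is a stationary point of the arcsine action of V.~M. Khatsymovsky \cite{kh1,kh2}, and of the logarithmic action recently proposed by R. Yan, Y. Ding, Y. Ma and C. Zhang \cite{yan}. These are existence statements. J.~W. Barrett \cite{barrett} took dihedral angles instead of holonomies as independent variables, so that their equations split simplex by simplex, and proved uniqueness near the equilateral four-simplex. W. Kami\'nski and H. Sahlmann \cite{ks} proved that the Hessian of a spin foam vertex is non-degenerate, by a method which needs a complex action. We know of no proof of local uniqueness for a real holonomy action on a general triangulation.

The purpose of this article is to give such a proof for the action of \cite{gionti}, in every dimension $n\geq3$ and with no bound on the curvature. Sections 2 and 3 recall the theory. In section 4 we show that the Levi-Civita connection is an exact solution, compute the Hessian and state the main result, Theorem 2: on every triangulation the Hessian is non-degenerate for almost all edge lengths. The proof occupies sections 5 and 6. It sends the vertices to infinity at different rates, which splits the Hessian into two-dimensional problems that can be solved by induction. In section 7 we show that ``almost all'' cannot be replaced by ``all'', even for small deficit angles, so that the uniqueness statement of \cite{gionti} needs this qualification too. Section 8 answers the global question.

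\section{Second-order formalism}

Let $\mathcal T$ be a finite oriented combinatorial manifold without boundary, of dimension $n\geq3$. Its $n$-simplices are denoted by $\alpha,\beta,\dots$, its $(n-1)$-simplices ({\it faces}) by $f$, and its $(n-2)$-simplices ({\it hinges}) by $h$. The number of faces is $F$. A {\it Regge metric} is a choice of squared edge lengths which makes every simplex Euclidean and non-degenerate. The Gram matrix of a simplex is linear in the squared lengths, so the Regge metrics form an open convex cone $\mathcal L$.

Each simplex carries an oriented orthonormal frame. The vector $b_{\alpha\beta}$ is the outward normal of $\alpha$ at the face shared with $\beta$, with length proportional to the volume of that face. The Levi-Civita connection $\Gamma_{\alpha\beta}\in SO(n)$ is the change of frame obtained by gluing $\beta$ to $\alpha$ in $\mathbb R^n$.

Let $\alpha_1,\dots,\alpha_m$, with $m=m_h\geq3$, be the simplices around a hinge $h$, in cyclic order. Let $f_j$ be the face between $\alpha_j$ and $\alpha_{j+1}$, and $\theta_j$ the dihedral angle of $\alpha_j$ at $h$. The total angle and the deficit angle are
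\begin{equation}
\Theta=\theta_1+\dots+\theta_m,\qquad K(h)=2\pi-\Theta .
\end{equation}
We lay out $\alpha_1,\dots,\alpha_m$ and a second copy of $\alpha_1$ in $\mathbb R^n$, each glued to the preceding one. Let $\Pi$ be the projector on the plane orthogonal to $h$. Let $J$ be the quarter turn of this plane in the direction of increasing $j$, extended by zero along $h$, and put $R(\psi)=\exp(\psi J)$. If $\nu_j$ is the unit vector orthogonal to $h$ which points into $f_j$, then
\begin{equation}
\nu_k=R(\psi_{jk})\nu_j,\qquad \psi_{jk}=\theta_{j+1}+\dots+\theta_k\qquad (j\leq k).
\end{equation}
The holonomy of $\Gamma$ around $h$ is $R(\Theta)$. The volume bivector $\mathcal V^h(\alpha)$ is $-V(h)J$ written in the frame of $\alpha$, where $V(h)$ is the volume of $h$. The action of \cite{cdm} is therefore
\begin{equation}
-\frac12\sum_h {\rm Tr}\left(R(\Theta)\mathcal V^h\right)=\sum_h V(h)\sin K(h).
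\label{second}
\end{equation}

\section{First-order set up}

In \cite{gionti} the normals and the matrices $\Lambda_{\alpha\beta}=\Lambda_{\beta\alpha}^{-1}\in SO(n)$ are independent, apart from the constraints
\begin{equation}
\sum_\beta b_{\alpha\beta}=0,\qquad b_{\alpha\beta}=-\Lambda_{\alpha\beta}b_{\beta\alpha}.
\label{constraints}
\end{equation}
The minus sign appears because we take both normals outward. The normals of $\alpha$ determine its shape and its bivectors $\mathcal V^h(\alpha)$ analytically. We call $b$ {\it admissible} if the simplices are non-degenerate and (\ref{constraints}) can be satisfied. This requires the two copies of a face to have the same volume, but not the same shape.

The action pairs the holonomy with the average of the bivectors transported to one simplex. By cyclicity of the trace it can be written as
\begin{equation}
S=-\frac12\sum_h\frac1{m_h}\sum_{\alpha\supset h}{\rm Tr}\left(U^h_\alpha\,\mathcal V^h(\alpha)\right),\qquad
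U^h_{\alpha_1}=\Lambda_{\alpha_1\alpha_2}\cdots\Lambda_{\alpha_m\alpha_1}.
\label{action}
\end{equation}
It does not depend on the sense in which a hinge is circled. The {\it connection equations} state that, at fixed $b$, the action is stationary under all variations of $\Lambda$ which respect (\ref{constraints}). Every occurrence of $\Lambda$ is varied, including those which transport the bivectors.

If $b$ comes from a Regge metric, the general solution of (\ref{constraints}) is
\begin{equation}
\Lambda_{\alpha\beta}=T_{\alpha\beta}\Gamma_{\alpha\beta},
\end{equation}
where $T_{\alpha\beta}$ rotates the tangent space of the face and fixes its normal. We choose a crossing direction for each face and write $T_f$; the opposite crossing gives $T_f^{-1}$. The connections thus form the manifold $SO(n-1)^F$. When $T_f\neq1$ the edge vectors of $f$ do not match after transport, which is the discrete form of torsion \cite{yan}. In the layout of section 2, with $T_j$ the rotation for crossing $f_j$ from $\alpha_j$, we have
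\begin{equation}
-\frac12{\rm Tr}\left(U^h_{\alpha_1}\mathcal V^h(\alpha_1)\right)=\frac{V(h)}2{\rm Tr}\left(J\,T_1\cdots T_m R(\Theta)\right).
\label{term}
\end{equation}

\section{First order field equations for arbitrary deficit angles}

Write $T_j=\exp X_j$. The matrix $X_j$ is antisymmetric and annihilates the normal $J\nu_j$. Hence $a_j=X_j\nu_j$ is tangent to $h$, and
\begin{equation}
\Pi X_j\Pi=0,\qquad \Pi X_jX_k\Pi=-(a_j\cdot a_k)\,\nu_j\nu_k^T .
\label{blocks}
\end{equation}

\medskip\noindent{\bf Theorem 1}: {\it For every Regge metric, $\Gamma$ is an exact solution of the connection equations.}

\medskip\noindent{\bf Proof}: Since $J=\Pi J\Pi$ and $R(\Theta)$ commutes with $\Pi$, the trace (\ref{term}) depends only on $\Pi T_1\cdots T_m\Pi$. By (\ref{blocks}) this has no term linear in the $X_j$. The same holds for every base simplex. $\Box$

\medskip\noindent The constraint is essential here. An unconstrained variation at $f$ would require $\sum_{h\subset f}V(h)\cos K(h)\,\nu_h=0$. This differs at order $K^2$ from the closure identity of $f$, which is why the sine action was regarded as only approximate in \cite{kh2}. The multiplier of (\ref{constraints}) absorbs exactly this vector.

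We now go to second order. The quadratic part of $T_1\cdots T_m$ is $\frac12\sum_jX_j^2+\sum_{j<k}X_jX_k$, and for $j\leq k$ equation (\ref{blocks}) gives
\begin{equation}
\fl {\rm Tr}\left(JX_jX_kR(\Theta)\right)=-(a_j\cdot a_k)\,\nu_k\cdot R(\Theta)J\nu_j=(a_j\cdot a_k)\sin(\Theta-\psi_{jk}).
\end{equation}
The faces $f_j$ and $f_k$ cut the cycle of simplices into two arcs $I$ and $I'$, one of which is empty if $j=k$. Let $|I|$ be the number of simplices in $I$ and $\theta(I)$ the sum of their angles. Then $\Theta-\psi_{jk}$ is the angle of the arc which contains the base simplex. Averaging over the base simplex we obtain
\begin{eqnarray}
S=\sum_hV(h)\sin K(h)+\frac14Q(X)+O(X^3),\nonumber\\
Q(X)=\sum_hV(h)\sum_{j,k=1}^{m}M^h_{jk}\;a_j\cdot a_k,
\label{Q}
\end{eqnarray}
where
\begin{equation}
M^h_{jk}=\frac{|I|}{m}\sin\theta(I)+\frac{|I'|}{m}\sin\theta(I').
\label{M}
\end{equation}

Notice that $M^h_{jj}=-\sin K(h)$. At a flat metric the block of $Q$ belonging to any single face vanishes. The equations therefore cannot be inverted one face at a time, as is done in section 5 of \cite{gionti}, and the whole complex has to be considered at once.

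Let $\Delta$ be the determinant of $Q$ with respect to the norm $-\sum_f{\rm Tr}X_f^2$. Volumes, angles and Gram--Schmidt frames depend analytically on the metric, so $\Delta$ is real analytic on $\mathcal L$. We call a metric {\it exceptional} if $\Delta=0$.

\medskip\noindent{\bf Theorem 2}: {\it For every $\mathcal T$ of dimension $n\geq3$, the function $\Delta$ is not identically zero. The exceptional metrics form a closed, nowhere dense subset of $\mathcal L$ of measure zero.

Let $b_0$ and $\Gamma_0$ be the normals and the Levi-Civita connection of any other metric. There are neighbourhoods of $b_0$ and $\Gamma_0$ such that, for each admissible $b$ in the first, the connection equations have exactly one solution in the second. This solution is analytic in $b$, and it is the Levi-Civita connection whenever $b$ comes from a Regge metric.}

\section{A determinant on a triangulated surface}

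Let $L$ be a finite simplicial surface without boundary, with totally ordered vertices. To each edge $\{q,r\}$, $q<r$, we attach an independent variable $\omega_{qr}$. To the corners of a triangle $p<q<r$ we assign the angles
\begin{equation}
\omega_{qr}\ \mbox{ at }p,\qquad \pi-\omega_{qr}\ \mbox{ at }q,\qquad 0\ \mbox{ at }r.
\label{corners}
\end{equation}
Edges and corners alternate around a vertex $v$ as faces and simplices do around a hinge. So (\ref{M}) defines a symmetric matrix $M^v$ indexed by the edges at $v$. We allow each $M^v$ to be conjugated by an arbitrary fixed diagonal matrix of signs, and we extend it by zero to the other edges of $L$.

\medskip\noindent{\bf Lemma}: {\it Let $Z$ be a set of vertices, and $E$ a set of edges whose lower ends belong to $Z$. Then the determinant of $\sum_{v\in Z}M^v$, restricted to $E$, is not identically zero in the variables $\omega$.}

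\medskip\noindent{\bf Proof}: The determinant is a Laurent polynomial in the $z_{qr}=\exp({\rm i}\omega_{qr})$. We use induction on the size of $Z$. If $Z$ is empty so is $E$, and the determinant is $1$.

\medskip\noindent{\it Step 1: the leading term at one vertex.} Single out a variable $z=z_{qr}$. It occurs only in the triangles on the edge $\{q,r\}$ whose third vertex is lower than $q$. Each of these has a corner with ${\rm e}^{{\rm i}\theta}=z$ at the third vertex and a corner with ${\rm e}^{{\rm i}\theta}=-1/z$ at $q$. Call these corners marked, and let $d_v\in\{0,1,2\}$ be the number of marked corners at $v$. As $z\to\infty$,
\begin{equation}
M^v=z^{d_v}\left(B^v+O(1/z)\right),
\end{equation}
with $B^v$ independent of $z$, and $B^v=M^v$ if $d_v=0$.

Suppose that $d_v>0$ and that all the other variables equal $\pm1$. Let $\zeta_s=\pm1$ be the value of ${\rm e}^{{\rm i}\theta}$ at the corner $s$ when $z=1$, and let $\eta_v$ be the product of all the $\zeta_s$ at $v$. Put $\sigma_v=-1$ for $v=q$ and $\sigma_v=1$ otherwise. We claim that
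\begin{equation}
2{\rm i}\,\sigma_v\eta_vB^v\ \mbox{ is positive definite on the edges at }v .
\label{definite}
\end{equation}

Indeed, an arc contributes to $B^v$ only if it contains all the marked corners. These corners divide the edges at $v$ into $d_v$ sectors, and entries between different sectors vanish. Number the edges of one sector consecutively. For two of them, $j$ and $k$, the contributing arc $I$ has $m-|j-k|$ corners, and
\begin{equation}
2{\rm i}B^v_{jk}=\sigma_v\frac{|I|}m\prod_{s\in I}\zeta_s=\sigma_v\eta_v\,\delta_j\delta_k\left(1-\frac{|j-k|}m\right).
\end{equation}
Here $\delta_j$ is the product of the $\zeta_s$ between the first edge of the sector and the edge $j$. The matrix $m-|j-k|$ is the Gram matrix of the indicator functions of the intervals $[j,j+m]$, which are linearly independent. This proves (\ref{definite}), which is unaffected by conjugation with signs.

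If all the variables equal $1$, then $\eta_v=1$. In fact the corners with $\zeta_s=-1$ are then those between a lower and a higher neighbour of $v$, and a cycle contains an even number of them.

\medskip\noindent{\it Step 2: factorization.} For $e\in E$ let $d_e$ be the largest $d_v$ among the ends of $e$ which lie in $Z$. Multiply the row and the column of $e$ by $z^{-d_e/2}$ and let $z\to+\infty$. The entry $M^v_{ee'}$ survives only if $d_v=d_e=d_{e'}$. The limit is therefore block diagonal, with blocks
\begin{equation}
C_d=\sum_{v\in Z,\ d_v=d}B^v\quad\mbox{ restricted to }\{e\in E:\ d_e=d\},\qquad d=0,1,2 .
\end{equation}
Suppose that $d_v>0$ for some $v\in Z$. Then $C_0$ is the matrix of the Lemma for the smaller set $\{v\in Z:d_v=0\}$, which contains the lower end of every edge with $d_e=0$. By induction $\det C_0\not\equiv0$.

Only $q$ can have $d_v=2$, so $\det C_2\not\equiv0$ by (\ref{definite}). Every edge of $C_1$ ends at a vertex which contributes to $C_1$. Hence $2{\rm i}C_1$ is definite at any choice of signs for which these vertices all have the same $\sigma_v\eta_v$. A product of non-zero Laurent polynomials is non-zero, so it remains to find a variable $z$ which occurs at some vertex of $Z$ and admits such a choice.

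\medskip\noindent{\it Step 3: the choice of $z$.} Let $p$ be the lowest vertex of $Z$. If no edge of $E$ ends at $p$, we remove $p$ from $Z$ and use induction. Otherwise $p$ is the lower end of an edge, so it has a higher neighbour.

Suppose that $p$ also has a lower neighbour. Then there is a triangle $p'<p<r$, and we take $z=z_{pr}$. This variable occurs at $p$ and otherwise only below $p$, that is outside $Z$. No signs have to be compared.

Suppose instead that all the neighbours of $p$ are higher. Among the triangles $p<q<r$ choose one with $q$ as large as possible, and take $z=z_{qr}$. Let $p'$ be the third vertex of the other triangle on $\{q,r\}$.

If $p'<q$, the vertices with $d_v=1$ are $p$ and $p'$. Both have $\sigma_v\eta_v=1$ when the other variables equal $1$.

If $p'>q$, they are $p$ and $q$, with $\sigma_p=1$ and $\sigma_q=-1$. At least three triangles meet at $p$, so one of them, $p<q'<r'$, does not contain $q$. By the choice of $q$ we have $q'<q$. The variable $z_{q'r'}$ occurs exactly once at $p$, and at no vertex above $q'$, so it does not occur at $q$. Setting it equal to $-1$ and the others equal to $1$ gives $\eta_p=-1$ and $\eta_q=1$. Thus $\sigma_p\eta_p=\sigma_q\eta_q$. $\Box$

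\section{Local uniqueness: the general case}

We now prove Theorem 2. The main task is to find one metric on $\mathcal T$ with $\Delta\neq0$.

Label the vertices $1,\dots,N$, choose linearly independent unit vectors $w_1,\dots,w_N$ in $\mathbb R^N$, and place the vertex $p$ at
\begin{equation}
x_p=\tau^p\,w_p .
\end{equation}
These points are affinely independent, so they induce a Regge metric for every $\tau>0$. We compute the limit of (\ref{Q}) as $\tau\to\infty$.

\medskip\noindent{\it Volumes and angles.} For an $(n-3)$-simplex $\rho$ let $\|\rho\|$ be the sum of its labels. Its link $L_\rho$ is a triangulated two-sphere. Let $Z_\rho$ be the set of vertices of $L_\rho$ which are lower than all those of $\rho$. Every hinge is, in exactly one way, of the form $h=\rho\cup\{v\}$ with $v\in Z_\rho$. The faces and simplices around $h$ correspond to the edges and corners of $L_\rho$ at $v$.

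For $q\in\rho$ we have $\tau^{-q}(x_q-x_v)\to w_q$. So the tangent space of $h$ tends to $W_\rho={\rm span}\{w_q:q\in\rho\}$, and
\begin{equation}
V(h)=\tau^{\|\rho\|}\left(V_\rho+o(1)\right),
\label{volume}
\end{equation}
with $V_\rho>0$ independent of $v$. For a neighbour $r$ of $v$ in $L_\rho$, the direction of $x_r-x_v$ tends to $w_r$ if $r>v$, and to $-w_v$ if $r<v$. The dihedral angles at $h$ therefore tend to the values (\ref{corners}), where $\omega_{qr}$ is the angle between the projections of $w_q$ and $w_r$ orthogonal to $W_\rho$. In particular $M^h\to M^v$.

\medskip\noindent{\it Rescaling of the connection.} Let $f=\{p_0<\dots<p_{n-1}\}$. The vectors $t_i=\tau^{-p_i}(x_{p_i}-x_{p_0})$, $1\leq i\leq n-1$, form a basis of its tangent space, and $t_i\to w_{p_i}$. The dual basis $t^i$ also converges. Put $h_i=f\setminus\{p_i\}$ and, for $i\geq1$, $\rho_i=f\setminus\{p_0,p_i\}$. Then
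\begin{equation}
h_i=\rho_i\cup\{p_0\}\quad(i\geq1),\qquad h_0=\rho_1\cup\{p_1\}.
\end{equation}
The normal of $h_i$ in $f$ is parallel to the gradient of the barycentric coordinate of $p_i$. For $i\geq1$ this gradient is $\tau^{-p_i}t^i$. The gradients add up to zero, so the normal of $h_0$ is parallel to
\begin{equation}
t^1+\sum_{i\geq2}\tau^{p_1-p_i}\,t^i .
\label{normal0}
\end{equation}

As linear coordinates on the antisymmetric maps $X_f$ we use the numbers $\xi^{ik}$, $i<k$, defined by $t^k\cdot X_ft^i=\tau^{-\|\rho_i\|/2}\xi^{ik}$. Since $\|\rho_i\|-\|\rho_k\|=p_k-p_i$, at fixed $\xi$ we have
\begin{equation}
\fl \tau^{\|\rho_i\|/2}X_ft^i=\sum_{k>i}\xi^{ik}t_k-\sum_{k<i}\tau^{(p_k-p_i)/2}\xi^{ki}t_k\ \longrightarrow\ \sum_{k>i}\xi^{ik}w_{p_k}.
\label{limit}
\end{equation}
By (\ref{volume}), for $i\geq1$ the vector $V(h_i)^{1/2}X_f\nu_{h_i}$ tends to a fixed non-zero multiple of the right-hand side. We call this limit $u_{\rho,e}$, where $\rho=\rho_i$ and $e=\{p_0,p_i\}$. For the hinge $h_0$ the terms $i\geq2$ of (\ref{normal0}) drop out, because
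\begin{equation}
\tau^{\|\rho_1\|/2}\,\tau^{p_1-p_i}X_ft^i=\tau^{(p_1-p_i)/2}\,\tau^{\|\rho_i\|/2}X_ft^i\ \longrightarrow\ 0 .
\end{equation}
So $h_0$ gives the same limit as $h_1$, up to sign.

The pairs $(f,i)$ with $i\geq1$ correspond one to one to the pairs $(\rho,e)$ in which $e$ is an edge of $L_\rho$ with lower end in $Z_\rho$. By (\ref{limit}), the map $\xi\mapsto u$ is a linear isomorphism onto the families of vectors
\begin{equation}
u_{\rho,e}\in{\rm span}\{w_q:\ q\in\rho,\ q>\max e\}.
\label{flag}
\end{equation}

\medskip\noindent{\it The limiting form.} Collecting these limits, and absorbing the signs into the $M^v$, we find
\begin{equation}
Q\ \longrightarrow\ Q_\infty=\sum_\rho\ \sum_{v\in Z_\rho}\ \sum_{e,e'\ni v}M^v_{ee'}\;u_{\rho,e}\cdot u_{\rho,e'} .
\end{equation}
Orthonormalize the $w_q$, $q\in\rho$, starting from the highest label. In this basis (\ref{flag}) says that the component $q$ of $u_{\rho,e}$ is free if $q>\max e$ and zero otherwise. Hence $Q_\infty$ is a direct sum over the pairs $(\rho,q)$ with $q\in\rho$. Each summand is the matrix of the Lemma for
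\begin{equation}
L=L_\rho,\qquad Z=Z_\rho,\qquad E=\{e:\ \min e\in Z_\rho,\ \max e<q\}.
\end{equation}

The determinant of a summand is an analytic function of the Gram matrix of the $w_p$. This ranges over the convex set of positive definite matrices with unit diagonal. If the vectors with labels outside $\rho$ are taken orthogonal to $W_\rho$, the angles $\omega$ can be given arbitrary values near $\pi/2$. By the Lemma, therefore, none of these finitely many analytic functions vanishes identically, and neither does their product. We fix $w$ so that $Q_\infty$ is non-degenerate. Then $Q$ is non-degenerate for all large $\tau$, and $\Delta\not\equiv0$.

\medskip\noindent{\it End of the proof.} Since $\mathcal L$ is connected and $\Delta$ is analytic, the zero set of $\Delta$ is closed, nowhere dense and of measure zero. Near a point $(b_0,\Gamma_0)$ the connections allowed by (\ref{constraints}) form an analytic bundle over the admissible $b$, with fibre $SO(n-1)^F$. By Theorem 1 the gradient of $S$ along the fibre vanishes at this point. If $\Delta\neq0$ its derivative along the fibre is invertible, and the analytic implicit function theorem gives a unique nearby solution $\Lambda(b)$. When $b$ comes from a Regge metric, its Levi-Civita connection is a nearby solution by Theorem 1, so it equals $\Lambda(b)$. $\Box$

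\medskip\noindent On this solution the action takes the value (\ref{second}). To obtain Regge's action itself one can use, on Regge metrics,
\begin{equation}
\tilde S=S+\sum_hV(h)\left(K(h)-\sin K(h)\right).
\end{equation}
The added term is cubic in the curvature and does not contain $\Lambda$, so Theorems 1 and 2 hold for $\tilde S$. At $T_f=1$ we have $\tilde S=\sum_hV(h)K(h)$. Thus, near a non-exceptional metric and its Levi-Civita connection, $\tilde S$ is stationary in the edge lengths and in the connection if and only if the torsion vanishes and Regge's equations hold exactly.

\section{Exceptional metrics}

We use the principle of symmetric criticality \cite{palais}: if a function is invariant under a finite group, the critical points of its restriction to the fixed set are critical points of the function.

\medskip\noindent{\bf Theorem 3}: {\it (a) For every $n\geq3$ there is a Regge metric on a triangulated $n$-sphere for which $\Gamma$ lies on a circle of solutions.

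(b) There is a flat exceptional metric on a triangulated three-torus. It is the limit, as $\epsilon\to0^+$, of metrics with deficit angles $O(\epsilon)$ which have two solutions with non-zero torsion at distance $O(\sqrt\epsilon)$ from $\Gamma$.}

\medskip\noindent{\bf Proof of (a)}: Take the boundary of the cross-polytope with vertices $\pm e_0,\dots,\pm e_n$, and give $\pm e_i$ the colour $i$. A face has type $i$ if it omits the colour $i$. Every hinge has $m=4$. We make all the simplices congruent, respecting the colours. In one of them we call the face of type $0$ the base. For $i=1,\dots,n$ let $V_i$, $\nu_i$ and $\theta_i$ be the volume, the normal in the base and the dihedral angle of the hinge which omits the colours $0$ and $i$.

Put $l=1$ if $n=3$ and $l=2$ if $n\geq4$, and let $\mu=l^{-2/3}$. Let $u_1,u_2,u_3\in\mathbb R^2$ be the inward unit normals of a triangle with sides $1,\sqrt3,l$. For $n\geq4$ let $r_3,\dots,r_n$ be the unit vertex vectors of a regular simplex centred at the origin of $\mathbb R^{n-3}$; for $n=3$ they are not needed. In $\mathbb R^2\oplus\mathbb R^{n-3}$ we set
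\begin{equation}
\fl \begin{array}{lll}
\nu_1=u_1, & V_1=1, & \theta_1=\pi/3,\\
\nu_2=u_2, & V_2=\sqrt3, & \theta_2=3\pi/4,\\
\nu_i=\sqrt\mu\,u_3+\sqrt{1-\mu}\,r_i,\quad & V_i=l/((n-2)\sqrt\mu),\quad & \theta_i=\pi/6\quad(i\geq3).
\end{array}
\end{equation}
The $\nu_i$ span $\mathbb R^{n-1}$ and $\sum V_i\nu_i=0$, so a base with these data exists. We place the apex at height $H$ above the point whose signed distances from the hinges are $H\cot\theta_i$. Such a point exists when $H\sum V_i\cot\theta_i$ equals $n-1$ times the volume of the base. This can be arranged with $H>0$, since $\sum V_i\cot\theta_i=1/\sqrt3-\sqrt3+\sqrt3\,l/\sqrt\mu>0$.

The reflections $e_i\mapsto-e_i$, $i\geq1$, and the permutations of the colours $3,\dots,n$ are isometries, so they preserve $S$. Consider the component of their fixed set which contains $\Gamma$. A face of type $i\geq1$ lies in a mirror, so $T_f=T_f^{-1}$, and hence $T_f=1$ on this component. The rotations on the faces of type $0$ are the mirror images of a single $T$, which must commute with the permutations. For $n\geq4$ these act on $\mathbb R^{n-3}$ by the standard representation, which is non-trivial and absolutely irreducible. The component is therefore the circle of rotations $T$ of $\mathbb R^2$ by an angle $\phi$.

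Only the hinges of the faces of type $0$ depend on $\phi$. Around one of them the holonomy is $TR(2\theta)T^{-1}R(2\theta)$. A change of base simplex can only exchange $T$ with $T^{-1}$ and conjugate by some $R(\psi)$. Put $c=\nu\cdot T\nu=1-y$. Using ${\rm Tr}(\Pi T\Pi T^{-1})=1+c^2$ and ${\rm Tr}(JTJT^{-1})=-2c$, we find that the hinge contributes
\begin{equation}
-V\left[\sin4\theta+y\,(\sin2\theta-\sin4\theta)+\frac{y^2}4\,(\sin4\theta-2\sin2\theta)\right].
\end{equation}
Here $y=1-\cos\phi$ for $i=1,2$, and $y=\mu(1-\cos\phi)$ for $i\geq3$. Each $i$ occurs equally often. Summing over $i$, the coefficients of $1-\cos\phi$ and of its square are proportional to
\begin{equation}
\sqrt3-\sqrt3+0=0,\qquad -\frac{3\sqrt3}2+2\sqrt3-\frac{\sqrt3}2\,l\mu^{3/2}=0 .
\end{equation}
So $S$ is constant on the circle, and every point of the circle is a solution. $\Box$

\medskip\noindent{\bf Proof of (b)}: Consider the tetrahedron with vertices $(\pm1,0,0)$, coloured $0$ and $2$, and $(0,\pm1,t)$, coloured $1$ and $3$. Put $\kappa=1/(1+t^2)$. The length $l$ and the dihedral angle $\theta$ of an edge satisfy
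\begin{equation}
\fl \begin{array}{lll}
\cos\theta=1-2\kappa,\quad & l\sin\theta=4t\kappa & \mbox{for the two edges of length }2,\\
\cos\theta=\kappa, & l\sin\theta=t(1+\kappa)\quad & \mbox{for the other four.}
\end{array}
\end{equation}
For $t=1$ the angles are $\pi/2$ and $\pi/3$, and the reflections in the faces generate Sommerville's tiling of $\mathbb R^3$ \cite{sommerville}, with $m=4$ and $m=6$ respectively. The quotient by a sufficiently sparse lattice of colour-preserving translations is a triangulated flat torus. On it we give every tetrahedron the shape with $\kappa=\frac12-\epsilon$. The deficit angles are then $O(\epsilon)$.

Each $T_f$ is a rotation by an angle $\phi_f$ about the crossing direction, and $\phi_f$ does not depend on which direction is chosen. Take $\phi_f=\phi_i$ on all the faces of type $i$. All the faces of one type then have the same surroundings and the same $\partial S/\partial\phi_f$. So it is enough to make $S$ stationary in $\phi_0,\dots,\phi_3$.

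Two types $i,j$ alternate around each edge. Put $c_i=\cos(\phi_i/2)$ and $s_i=\sin(\phi_i/2)$. In unit quaternions, with $\mathbf k$ along the edge, the holonomy $U$ is the power $m/2$ of
\begin{equation}
(c_i+s_i\mathbf j)\,{\rm e}^{\theta\mathbf k/2}\,(c_j+s_j\mathbf j)\,{\rm e}^{\theta\mathbf k/2}.
\end{equation}
This quaternion has scalar part $c_ic_j\cos\theta-s_is_j$ and $\mathbf k$-component $c_ic_j\sin\theta$. For any rotation $U$, the number $-\frac12{\rm Tr}(JU)$ is twice the product of the scalar part and the $\mathbf k$-component of its quaternion. With $N_3$ tetrahedra we obtain
\begin{equation}
S=-N_3\sum_{i<j}\frac{l_{ij}\sin\theta_{ij}}{m_{ij}}\;c_ic_j\;\chi_{m_{ij}}\!\left(c_ic_j\cos\theta_{ij}-s_is_j\right),
\label{reduced}
\end{equation}
where $\chi_m(\cos x)=\sin mx/\sin x$. Explicitly, $\chi_4(g)=8g^3-4g$ occurs for the pairs $02$ and $13$, and $\chi_6(g)=32g^5-32g^3+6g$ for the others.

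The function (\ref{reduced}) is invariant under $(\phi_0,\phi_1,\phi_2,\phi_3)\mapsto-(\phi_2,\phi_1,\phi_0,\phi_3)$, so we may restrict it to $(\phi,0,-\phi,0)$. With $y=\kappa\cos^2(\phi/2)$ it equals $-N_3\,t\,P(y,\kappa)$ plus a term independent of $\phi$, where
\begin{equation}
\fl P=4y-40y^2+96y^3-64y^4+\frac23(1+\kappa)\left(6y-32\kappa y^2+32\kappa^2y^3\right).
\end{equation}
At $y=\kappa=\frac12$ we have $P_y=0$, $P_{yy}=8$ and $P_{y\kappa}=-32/3$. Hence $P_y$ has a zero at $y=\frac12-\frac43\epsilon+O(\epsilon^2)$, that is at
\begin{equation}
\sin^2(\phi/2)=\frac23\,\epsilon+O(\epsilon^2).
\end{equation}
For small $\epsilon>0$ this gives two exact solutions, with $\phi\simeq\pm\sqrt{8\epsilon/3}$. They differ from $\Gamma$ and tend to it as $\epsilon\to0$. By Theorem 2 the flat metric must be exceptional. $\Box$

\section{Global solutions}

In Barrett's formulation global uniqueness fails at particular metrics \cite{barrett}. Here it fails at all of them, because the space of connections is compact.

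\medskip\noindent{\bf Theorem 4}: {\it For every Regge metric the connection equations have at least $(n-2)F+1$ solutions. If all the solutions are non-degenerate there are at least $2^{(n-2)F}$. If $n$ is odd, the $2^F$ connections for which each $T_f$ is $\pm1$ on the tangent space of $f$ are all solutions.}

\medskip\noindent{\bf Proof}: The mod $2$ cohomology of $SO(n-1)$ has a basis consisting of the square-free products of $n-2$ classes of positive degree (\cite{hatcher}, section 3.D). So that of $SO(n-1)^F$ has dimension $2^{(n-2)F}$, and it contains a non-zero product of $(n-2)F$ such classes. On a closed manifold with a non-zero product of $k$ classes of positive degree, every smooth function has at least $k+1$ critical points, by the Lusternik--Schnirelmann theorem \cite{ls}. If they are all non-degenerate, their number is at least the dimension of the cohomology, by the Morse inequalities \cite{milnor}.

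For odd $n$ we have $-1\in SO(n-1)$. If each $T_f$ is $\pm1$ on its face, every factor in (\ref{term}) commutes with $\Pi$. The first variation then depends only on $\Pi X_j\Pi$, which vanishes by (\ref{blocks}). $\Box$

\medskip\noindent No two of these solutions are gauge equivalent, since a rotation which fixes all the normals of a simplex is the identity.

\section{Conclusions}

We have analysed the connection equations of first order discrete gravity without the approximation of small deficit angles. The Levi-Civita connection always solves them. On every closed triangulation of dimension $n\geq3$, and for almost all edge lengths, it is locally the only solution. The connection can then be eliminated analytically, also for nearby normals whose faces do not match in shape.

Small curvature turns out to be neither necessary nor sufficient for non-degeneracy. What decides it is the determinant of the form (\ref{Q}), which can vanish at a flat metric. Any particular metric of interest, such as a solution of Regge's equations, has therefore to be tested with (\ref{Q}) and (\ref{M}). Solutions with torsion exist for every metric, so the integral over connections always has stationary points other than $\Gamma$.

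Our results concern Euclidean signature and the action (\ref{action}). We have not studied the further equations which come from varying the normals away from Regge metrics. Nor have we proved the analogue of Theorem 2 for the unconstrained actions of \cite{kh1,yan}, whose Hessians are different.

\section*{References}
\begin{thebibliography}{99}
\bibitem{regge} Regge T 1961 {\it Nuovo Cimento} {\bf 19} 558
\bibitem{cdm} Caselle M, D'Adda A and Magnea L 1989 {\it Phys. Lett.} B {\bf 232} 457
\bibitem{gionti} Gionti G 2005 Discrete gravity as a local theory of the Poincar\'e group in the first order formalism, arXiv:gr-qc/0501082
\bibitem{kh1} Khatsymovsky V M 1989 {\it Class. Quantum Grav.} {\bf 6} L249
\bibitem{kh2} Khatsymovsky V M 2005 Discrete quantum gravity in the framework of Regge calculus formalism, arXiv:gr-qc/0506071
\bibitem{yan} Yan R, Ding Y, Ma Y and Zhang C 2026 Dynamics of Regge calculus with torsion, arXiv:2610.00593
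\bibitem{barrett} Barrett J W 1994 First order Regge calculus, arXiv:hep-th/9404124
\bibitem{ks} Kami\'nski W and Sahlmann H 2019 The hessian in spin foam models, arXiv:1906.05258
\bibitem{palais} Palais R S 1979 {\it Commun. Math. Phys.} {\bf 69} 19
\bibitem{sommerville} Sommerville D M Y 1923 {\it Proc. Edinburgh Math. Soc.} {\bf 41} 49
\bibitem{hatcher} Hatcher A 2002 {\it Algebraic Topology} (Cambridge University Press)
\bibitem{ls} Cornea O, Lupton G, Oprea J and Tanr\'e D 2003 {\it Lusternik--Schnirelmann Category} (American Mathematical Society)
\bibitem{milnor} Milnor J 1963 {\it Morse Theory} (Princeton University Press)
\end{thebibliography}

\end{document}
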